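\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\loc}{\mathcal{I}^{\mathtt{loc}}}
\newcommand{\glo}{\mathcal{I}^{\mathtt{glo}}}
\newcommand{\cXi}{\overline{\Xi}}
\newcommand{\cw}{\overline{w}}
\newcommand{\trk}[1]{\langle #1\rangle}

\title[A Short Proof of the Lower Bound for Strategy Iteration]{A Short Proof of the Exponential Lower Bound for Deterministic Strategy Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedmann proved that strategy improvement can take exponentially many iterations under both the locally and the globally optimizing policy, on parity, mean payoff, discounted payoff and simple stochastic games. We give a short, self-contained proof, based on parity games of linear size and outdegree two. For the local policy, one table describes the run, and an induction with four cases verifies it. The global policy needs no second counter: a small gadget makes it simulate the local policy on any sink game at half speed.
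\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the worst case of strategy improvement on four classes of two-player games on graphs: parity games, mean payoff games, discounted payoff games and simple stochastic games. Each class reduces to the next in polynomial time \cite{Pur95,ZP96}. We work with parity games and transfer the results along these reductions at the end.

Strategy improvement goes back to Howard \cite{How60} and to Hoffman and Karp \cite{HK66}. Puri \cite{Pur95} applied it to payoff games, and V\"oge and Jurdzi\'nski \cite{VJ00} gave a discrete version for parity games. The method evaluates the current strategy, redirects some of its edges towards better nodes, and repeats. An \emph{improvement policy} decides which edges to redirect. The \emph{locally optimizing} policy sends every node to its best successor. Schewe's \emph{globally optimizing} policy \cite{Sch08} chooses the combination of improving edges that gives the best next strategy.

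Friedmann \cite{Fri09,Fri11} showed that both policies can take $2^n$ steps on games with $O(n)$ nodes, in all four classes. His games implement a binary counter from cycle gates, a deceleration lane and two roots that reset the lane and the lower bits. An increment passes through four phases, one of variable length. The global policy requires a second, more elaborate counter. The analysis of that counter is given in outline in \cite{Fri11}, as are the modifications that achieve linear size and outdegree two.

Fearnley \cite{Fea10} adapted the counter to Markov decision processes, and Fearnley and Savani \cite{FS18} built PSPACE-completeness results on it. Recently Zhong and Ye \cite{ZY26} obtained an exponential bound for the local policy on deterministic Markov decision processes. This covers payoff games even with a single player, but it does not address parity games or the global policy.

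We give a new proof of Friedmann's theorem, for both policies and all four classes. The underlying parity games have $O(n)$ nodes and outdegree two. Two things make the proof short.
\begin{enumerate}
\item Our counter has no deceleration lane and no reset mechanism. Its lowest level serves as a clock for all the others. Every increment takes exactly two iterations, and the relevant valuations have a closed form at all times (Table~\ref{tab:run}).
\item The bound for the global policy follows from the bound for the local policy by a general reduction (Lemma~\ref{lem:simulate}), which does not look inside the counter.
\end{enumerate}

Several ingredients are borrowed. Sink games come from \cite{Fri11}. So does the idea of keeping a cycle open by offering it a better node in every iteration; our gates are a form of the multicycles sketched there in Section~7.2. The transfer to discounted games follows V\"oge \cite{Vog00} and \cite{Fri11}. The ladder underneath our counter is the example of Bj\"orklund and Vorobyov \cite{BV07} for single-switch policies, which goes back to \cite{GKK88}. It was used for symmetric strategy improvement by van Dijk, Loho and Maat \cite{DLM24}, whose term \emph{admissible} we adopt. It was also used for Bland's rule by Disser, Loho, Maat and Mosis \cite{DLMM26}, who observe that its two entry nodes change order in every step. Qiao and Yao \cite{QY26} replicate states to defeat lookahead in simplex-type rules, which is similar in spirit to our reduction. To our knowledge, the capped clock and the reduction itself are new. We use no lemma from any of these lower bound proofs.

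Sections~\ref{sec:pg}--\ref{sec:policies} fix the definitions, and Section~\ref{sec:sink} describes valuations in sink games as shortest paths. Section~\ref{sec:local} proves the bound for the local policy, and Section~\ref{sec:binary} lowers the outdegree to two. Section~\ref{sec:global} treats the global policy and Section~\ref{sec:other} the other game classes.

\section{Parity Games}\label{sec:pg}

A \emph{parity game} $G=(V,V_0,V_1,E,\Omega)$ is a finite directed graph $(V,E)$ in which every node has a successor, together with a partition $V=V_0\cup V_1$ and an injective \emph{priority} function $\Omega:V\to\mathbb N$. We write $vE$ for the set of successors of $v$. A token moves forever along the edges, and player~$i$ chooses the move at the nodes of $V_i$. Player~0 wins if the highest priority seen infinitely often is even. We call a node \emph{even} or \emph{odd} according to its priority.

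A \emph{strategy} of player~$i$ selects a successor for each node of $V_i$. Unless stated otherwise, strategies belong to player~0. The graph $G|_\sigma=(V,E|_\sigma)$ keeps all edges of player~1 and the edges selected by $\sigma$. Paths and cycles are always simple.

\section{Strategy Improvement}\label{sec:si}

We use the valuations of \cite{VJ00}. Fix strategies $\sigma$ and $\tau$ of the two players. The play from $v$ runs into a cycle; let $q$ be the node of highest priority on this cycle. Let $k$ be the number of nodes visited before $q$, and let $M$ be the set of those whose priority exceeds that of $q$.

The triples $(q,M,k)$ are compared lexicographically. Nodes $q$ are compared by $(-1)^{\Omega(q)}\Omega(q)$. For sets, $M\prec M'$ if the node of highest priority in the symmetric difference is even and lies in $M'$, or is odd and lies in $M$. The third component will never matter here. The \emph{valuation} $\Xi_\sigma(v)$ is the least triple that player~1 can achieve from $v$ against $\sigma$. A node with a greater valuation is called \emph{better}.

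An edge $(v,y)$ with $v\in V_0$ is \emph{improving} for $\sigma$ if $y$ is better than $\sigma(v)$. The \emph{arena} of $\sigma$ is the subgame that keeps all edges of player~1, and those edges $(v,y)$ of player~0 for which $y$ is at least as good as $\sigma(v)$. As long as $\sigma$ has an improving edge, strategy improvement replaces $\sigma$ by a strategy of its arena. Each replacement is one \emph{step}.

\section{Improvement Policies}\label{sec:policies}

The \emph{locally optimizing policy} replaces $\sigma$ by the strategy $\loc(\sigma)$ that selects, at every node of player~0, a best successor with respect to $\Xi_\sigma$.

The \emph{globally optimizing policy} replaces $\sigma$ by a strategy $\glo(\sigma)$ of the arena of $\sigma$ whose valuation is, at every node, at least that of every other strategy of this arena. Such a strategy exists \cite{VJ00,Sch08}.

\section{Sink Games}\label{sec:sink}

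We call $G$ a \emph{sink game} if it has a node $x\in V_1$, the \emph{sink}, such that $xE=\{x\}$, $\Omega(x)=1$, all other priorities exceed $1$, and $x$ is reachable from every node in every $G|_\sigma$. From now on the loop at $x$ does not count as a cycle. A strategy $\sigma$ is \emph{admissible} if the highest priority on every cycle of $G|_\sigma$ is even.

A \emph{weight function} is a map $w:V\to\mathbb Z$ with $w(x)=0$ that is positive on even nodes, is negative on the other odd nodes, and satisfies
\[
|w(v)|>\sum_{\Omega(v')<\Omega(v)}|w(v')|\qquad(v\ne x).
\]
For example, take $w(v)=(-2)^{\Omega(v)}$ for $v\neq x$. Fix any weight function and extend it additively to sets. For sets avoiding $x$, we have $M\prec M'$ if and only if $w(M)<w(M')$. In particular, no cycle has weight zero, and $\sigma$ is admissible if and only if all cycles of $G|_\sigma$ have positive weight.

Against an admissible $\sigma$, player~1 prefers the sink to every cycle, and then $M$ consists of all nodes on the way to the sink. We may therefore identify $\Xi_\sigma(v)$ with the least weight of a path from $v$ to $x$ in $G|_\sigma$. Since cycles have positive weight,
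\begin{equation}\label{eq:bellman}
\Xi_\sigma(v)=w(v)+\min\{\Xi_\sigma(v') : (v,v')\in E|_\sigma\}.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $\sigma$ be admissible.
\begin{enumerate}
\item Distinct nodes have distinct valuations.
\item Every strategy $\sigma'$ of the arena of $\sigma$ is admissible and satisfies $\Xi_{\sigma'}\ge\Xi_\sigma$, strictly at every node where $\sigma'$ and $\sigma$ differ.
\item No edge of the arena of $\sigma$ is improving for $\glo(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $v\ne v'$ had the same valuation, their lightest paths would have the same node set. Then $v'$ would lie on the path from $v$. The part of that path from $v'$ on is a lightest path from $v'$ and omits $v$, a contradiction.

(2) Every edge $(v,v')$ of $G|_{\sigma'}$ satisfies $\Xi_\sigma(v)\le w(v)+\Xi_\sigma(v')$, strictly if it is not an edge of $G|_\sigma$. Sum these inequalities along cycles and along paths to $x$.

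(3) By (2), switching such an edge would give a better strategy of the same arena.
\end{proof}

It is convenient to ignore small priorities. Given a threshold, call the nodes of lower priority \emph{minor} and the others \emph{major}. Let $\cw$ agree with $w$ on major nodes and vanish on minor ones. The \emph{coarse valuation} $\cXi_\sigma(v)$ is the least $\cw$-weight of a path from $v$ to $x$ in $G|_\sigma$. Since $\cw(M)<\cw(M')$ implies $w(M)<w(M')$, a $w$-lightest path is also $\cw$-lightest. Hence, for admissible $\sigma$ and $\sigma'$,
\begin{equation}\label{eq:coarse}
\cXi_\sigma(v)<\cXi_{\sigma'}(v')\quad\Longrightarrow\quad\Xi_\sigma(v)<\Xi_{\sigma'}(v').
\end{equation}

\begin{lemma}\label{lem:certificate}
Suppose that every cycle contains a major node. Let $\sigma$ be a strategy, and let $\varphi:V\to\mathbb Z$ satisfy $\varphi(x)=0$ and
\[
\varphi(v)=\cw(v)+\min\{\varphi(v') : (v,v')\in E|_\sigma\}\qquad\text{for all }v.
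\]
Then $\sigma$ is admissible and $\varphi=\cXi_\sigma$.
\end{lemma}

\begin{proof}
Summing along edges of $G|_\sigma$ shows that cycles have nonnegative $\cw$-weight, and that paths from $v$ to $x$ have $\cw$-weight at least $\varphi(v)$. The $\cw$-weight of a cycle is nonzero and has the sign of its node of highest priority, so $\sigma$ is admissible. Following minimizing edges from $v$ cannot close a cycle, as that cycle would have $\cw$-weight zero. So it leads to $x$ along a path of $\cw$-weight $\varphi(v)$.
\end{proof}

\section{Lower Bound for the Locally Optimizing Policy}\label{sec:local}

We first explain the gadgets informally. Then we define the games, tabulate the run and verify the table.

\subsection{The Ladder}

The ladder has levels $L_i=\{a_i,b_i\}$ for $0\le i\le n$. Both nodes of a level lead to both nodes of the next. Player~0 owns $a_i$, which costs her $2^i$, and player~1 owns $b_i$, which pays her $2^i$. Player~1 always moves to the worse node of $L_{i+1}$. If player~0 does the same, then $a_i$ is worse than $b_i$, and we read bit $i$ as $0$. If she moves to the better node, then $a_i$ is better than $b_i$, and we read bit $i$ as $1$.

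Setting bit $i$ reverses the order on level $i$. This turns a $1$ on level $i-1$ into a $0$, which reverses the order on that level, and so on. Setting the lowest $0$ therefore increments the counter, and the lower bits are cleared without any switch. It remains to stop the policy from setting the higher bits at the same time.

\subsection{Gates and the Clock}

We place a \emph{gate} on each edge from $a_i$ to a node $y\in L_{i+1}$; see Figure~\ref{fig:gadgets}. At the gate, player~1 may take the \emph{exit} $y$, or move to any \emph{clock node} to which player~0 has \emph{attached} the gate. In each step, player~0 attaches the gate to exactly those clock nodes that are better than the gate. As long as some clock node keeps overtaking the gate, the gate follows the clock and hides the value of its exit.

The clock consists of $a_0$, $b_0$ and a node $u$ that moves to the better of these two, one step late, and earns a small bonus. In every step one of the three overtakes the other two. The gates of a level $i\ge1$ see $u$ only through a \emph{cap} $c_i$, which cannot rise above the worse node of $L_{i+1}$. When bit $i$ is $0$, the clock passes this bound exactly when all lower bits are $1$. At that moment the hiding gate of level $i$ is not overtaken, reveals its exit, and bit $i$ is set.

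\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,font=\small,
  pz/.style={circle,draw,minimum size=9mm,inner sep=0pt},
  po/.style={rectangle,draw,minimum size=7mm,inner sep=2pt}]
\node[pz] (a) at (0,1.1) {$a_i$};
\node[po] (b) at (0,-1.2) {$b_i$};
\node[po] (ea) at (1.7,1.7) {$e_{a_{i+1}}$};
\node[po] (eb) at (1.7,0.65) {$e_{b_{i+1}}$};
\node (A) at (4,1.1) {$a_{i+1}$};
\node (B) at (4,-1.2) {$b_{i+1}$};
\draw[->] (a)--(ea); \draw[->] (a)--(eb);
\draw[->] (ea)--(A); \draw[->] (eb)--(B);
\draw[->] (b)--(A); \draw[->] (b)--(B);
\node[po] (e) at (6.8,0.3) {$e_y$};
\node (y) at (6.8,1.8) {$y$};
\node[po] (f) at (6.8,-1.3) {$f_y$};
\node[pz] (d1) at (9,1.5) {$d_{y,a_0}$};
\node[pz] (d2) at (9,0.3) {$d_{y,b_0}$};
\node[pz] (d3) at (9,-0.9) {$d_{y,c_i}$};
\node (z1) at (10.7,1.5) {$a_0$};
\node (z2) at (10.7,0.3) {$b_0$};
\node (z3) at (10.7,-0.9) {$c_i$};
\draw[->] (e)--(y); \draw[->] (f)--(e);
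\foreach \k in {1,2,3}{\draw[->] (e)--(d\k); \draw[->] (d\k)--(z\k); \draw[->] (d\k)--(f);}
\end{tikzpicture}
\caption{A level of the ladder (left) and a gate in full (right). Circles belong to player~0 and rectangles to player~1.}\label{fig:gadgets}
\end{figure}

\subsection{Lower Bound Construction}

Let $n\ge1$. The clock nodes of level $i$ are
\[
Z_0=\{a_0,b_0\},\qquad Z_i=\{a_0,b_0,c_i\}\quad(1\le i<n).
\]
The game $G_n$ is given in Table~\ref{tab:game}, where $0\le i<n$, $y\in L_{i+1}$ and $z\in Z_i$. The nodes marked as minor receive distinct priorities in $[2,10n)$ in any way, and we use the threshold $10n$. We call $e_y$ a gate of level $i$, and say that it is attached to $z$ if $\sigma(d_{y,z})=z$.

\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.2}
\begin{tabular}{l|c|c|l}
Node & Player & Priority & Successors\\\hline
$a_n$, $b_n$ & 1 & $16n+1$, $16n+2$ & $\{x\}$\\
$a_i$ & 0 & $14n+2i+1$ & $\{e_y : y\in L_{i+1}\}$\\
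$b_i$ & 1 & $14n+2i+2$ & $L_{i+1}$\\\hline
$u$ & 0 & $14n$ & $L_0$\\
$c_i$ \ ($i\ge1$) & 1 & minor & $\{u\}\cup L_{i+1}$\\\hline
$e_y$ & 1 & minor & $\{y\}\cup\{d_{y,z} : z\in Z_i\}$\\
$d_{y,z}$ & 0 & minor & $\{z,f_y\}$\\
$f_y$ & 1 & even, distinct, in $[10n,14n)$ & $\{e_y\}$\\\hline
$x$ & 1 & $1$ & $\{x\}$
\end{tabular}
\medskip
\caption{The game $G_n$.}\label{tab:game}
\end{table}

\begin{fact}
$G_n$ is a sink game with $13n+1$ nodes and $29n-4$ edges. Every cycle contains a major node.
\end{fact}

Indeed, player~1 reaches the sink by taking the exit of every gate, and the only edges between two minor nodes other than $x$ go from $e_y$ to $d_{y,z}$ and from $d_{y,c_i}$ to $c_i$.

The initial strategy $\sigma_0$ moves from $u$ to $a_0$ and from $a_i$ to $e_{a_{i+1}}$. It attaches each gate $e_{b_{i+1}}$ to $a_0$ and makes no other attachment. Put $\sigma_{t+1}=\loc(\sigma_t)$.

We now replace weights by small numbers. A \emph{track} is a set consisting of one node from each of $L_i,\dots,L_n$, for some $i$; if $i=0$, it may also contain $u$. Its \emph{rank} is $2^{n+1}$ plus the contributions of its nodes, where $a_j$ contributes $-2^j$, $b_j$ contributes $2^j$, and $u$ contributes $\frac12$.

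\begin{lemma}\label{lem:tracks}
Distinct tracks have distinct ranks. Write $\trk k$ for the weight of the track of rank $k$. If $k<k'$, then $\trk k+w(f_y)<\trk{k'}$ for every $y$.
\end{lemma}

\begin{proof}
Regard $u$ as $b_{-1}$, and consider the highest level $j$ on which two tracks differ. There each track has $a_j$, nothing, or $b_j$. These three options are in increasing order both by rank and by weight. Lower levels cannot change the comparison of ranks: they contribute less than $2^j$ in absolute value to a track that meets level $j$, and nothing to a track that does not. Neither they nor $f_y$ can change the comparison of weights, because their priorities are smaller.
\end{proof}

A \emph{ranking} for a strategy $\sigma$ assigns numbers $\rho$ to the ladder nodes, to $u$, to the caps and to the gates, such that $\rho(a_n)=2^n$, $\rho(b_n)=3\cdot2^n$, and
\begin{align}
\rho(a_i)&=\rho(y)-2^i\ \text{ and }\ \rho(e_y)=\rho(y),\quad\text{where }e_y=\sigma(a_i),\tag{R1}\\
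\rho(b_i)&=\min\{\rho(a_{i+1}),\rho(b_{i+1})\}+2^i,\tag{R2}\\
\rho(u)&=\rho(\sigma(u))+\tfrac12,\tag{R3}\\
\rho(c_i)&=\min\{\rho(u),\rho(a_{i+1}),\rho(b_{i+1})\},\tag{R4}\\
\rho(e_y)&=\min\bigl(\{\rho(y)\}\cup\{\rho(z) : e_y\text{ is attached to }z\}\bigr).\tag{R5}
\end{align}
We call $\rho(v)$ the rank of $v$. A gate is \emph{transparent} if it has the same rank as its exit.

\begin{lemma}\label{lem:ranking}
If $\rho$ is a ranking for $\sigma$, then $\sigma$ is admissible and $\loc(\sigma)$ acts as follows.
\begin{enumerate}
\item Each $a_i$, and $u$, moves to the successor of larger rank whenever the two ranks differ.
\item A gate $e_y$ of level $i$ is attached to exactly those $z\in Z_i$ with $\rho(z)>\rho(e_y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (R1), (R2) and downward induction, the rank of $v\in L_i$ is the rank of a track whose lowest node is $v$. For $i<n$, this track arises by adding $v$ to the track of the node of $L_{i+1}$ selected in (R1) or (R2). The same holds for $u$ by (R3). By (R4) and (R5), all other values of $\rho$ are ranks of tracks too. So we may put $\varphi(v)=\trk{\rho(v)}$ wherever $\rho$ is defined, and
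\[
\varphi(x)=0,\qquad \varphi(f_y)=w(f_y)+\varphi(e_y),\qquad \varphi(d_{y,z})=\varphi(\sigma(d_{y,z})).
\]
As $\trk\cdot$ is increasing, (R1)--(R5) give the equations of Lemma~\ref{lem:certificate}. Here a node $d_{y,z}$ that moves to $f_y$ does not affect the minimum at $e_y$, because $w(f_y)>0$. Hence $\sigma$ is admissible and $\varphi=\cXi_\sigma$.

Now \eqref{eq:coarse} gives (1). For (2), the node $d_{y,z}$ compares $\trk{\rho(z)}$ with $\trk{\rho(e_y)}+w(f_y)$. By Lemma~\ref{lem:tracks}, the first is larger if $\rho(z)>\rho(e_y)$. Otherwise the second is larger.
\end{proof}

\subsection{Lower Bound Description and Phases}

The run consists of rounds $r=0,\dots,2^n-1$. Round $r$ has two phases, the times $t=2r$ and $t=2r+1$. Let $r_i$ be bit $i$ of $r$, and put
\[
\ell_i=2^i\bigl(2\lfloor r/2^i\rfloor+1\bigr),\qquad h_i=\ell_i+2^{i+1},\qquad s_i=r\bmod 2^{i+1}.
\]
Thus $\ell_0=2r+1$ and $h_0=2r+3$, and $r_i=0$ if and only if $s_i<2^i$. Directly from the definitions,
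\begin{gather}
(\ell_i,h_i)=\begin{cases}(\ell_{i+1}-2^i,\ \ell_{i+1}+2^i)&\text{if }r_i=0,\\(\ell_{i+1}+2^i,\ h_{i+1}-2^i)&\text{if }r_i=1,\end{cases}\label{eq:ladder}\\
\ell_{i+1}=2r+2(2^i-s_i).\label{eq:countdown}
\end{gather}
The \emph{low} node of $L_i$ is $a_i$ if $r_i=0$ and $b_i$ if $r_i=1$; the other node is \emph{high}. A gate is low or high according to its exit. The high gate of level $i$ is \emph{waiting} if $r_i=0$. Table~\ref{tab:run} defines a map $\rho_t$ for every $t<2^{n+1}$.

\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.35}
\begin{tabular}{l|c|c}
Node & $t=2r$ & $t=2r+1$\\\hline
low and high node of $L_i$ & $\ell_i$ and $h_i$ & $\ell_i$ and $h_i$\\
$u$ & $2r+\frac32$ & $2r+\frac72$\\
$c_i$ & $\min\{2r+\frac32,\ \ell_{i+1}\}$ & $\min\{2r+\frac72,\ \ell_{i+1}\}$\\
waiting gate of level $i$ & $2r+1$ if $s_i=0$, else $2r+\frac32$ & $2r+3$\\
any other gate & rank of its exit & rank of its exit
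\end{tabular}
\medskip
\caption{The ranks $\rho_t$.}\label{tab:run}
\end{table}

From round $r$ to round $r+1$, the level $L_i$ changes only if $2^i$ divides $r+1$. In that case its high node keeps its rank and becomes low, while its low node gains rank and becomes high. Consequently no clock node ever loses rank, and a gate starts waiting only when its exit gains rank.

\subsection{Lower Bound Proof}

\begin{lemma}\label{lem:run}
For every $t<2^{n+1}$, the map $\rho_t$ is a ranking for $\sigma_t$.
\end{lemma}

\begin{proof}
The ranks on $L_n$ are as required, (R2) holds by \eqref{eq:ladder}, and (R4) holds by definition. By \eqref{eq:ladder} and the table, (R1) and (R3) follow from two statements about $\sigma_t$:
\begin{itemize}
\item[(A)] $a_i$ moves to the low gate if $r_i=0$, and to the high gate if $r_i=1$;
\item[(U)] $u$ moves to the low node of $L_0$ if $t$ is even, and to the high node if $t$ is odd.
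\end{itemize}
We prove (A), (U) and (R5) by induction on $t$. For $t=0$ they hold by the choice of $\sigma_0$.

Assume them at time $t$. Then Lemma~\ref{lem:ranking} describes $\sigma_{t+1}$, and (R5) at time $t+1$ reads
\begin{equation}\label{eq:gate}
\rho_{t+1}(e_y)=\min\bigl(\{\rho_{t+1}(y)\}\cup\{\rho_{t+1}(z) : z\in Z_i,\ \rho_t(z)>\rho_t(e_y)\}\bigr).
\end{equation}
If the gate is transparent at time $t$ and its exit keeps its rank, then both sides equal $\rho_{t+1}(y)$, because clock nodes do not lose rank. So we need to check \eqref{eq:gate} only for waiting gates and for gates whose exit gains rank. By \eqref{eq:countdown}, the exit of a gate that waits in round $r$ has rank $h_{i+1}\ge2r+6$, above all clock nodes.

Statement (U) is immediate: $u$ moves to the node of $L_0$ that is high at time $t$, and this node becomes low exactly when a new round begins. Now fix a level $i<n$.

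\medskip\noindent\emph{From $t=2r$ to $2r+1$.}
No exit changes its rank. If $r_i=1$, both gates are transparent and $a_i$ takes the high one. Let $r_i=0$. The low gate has rank $\ell_{i+1}\ge2r+2$, which exceeds the rank of the waiting gate, so $a_i$ takes the low gate.

The waiting gate is attached to the high node of $L_0$, of rank $2r+3$, and not to the low node. If the cap exists, that is, if $i\ge1$, it has rank $2r+\frac32$, so the gate is attached to it only when $s_i=0$. In that case $\ell_{i+1}\ge2r+4$, and the cap rises to $2r+\frac72$. So the right side of \eqref{eq:gate} is $2r+3$, as required.

\medskip\noindent\emph{From $t=2r+1$ to $2r+2$, where $r+1<2^n$.}
There are four cases, and $L_{i+1}$ changes only in the last.
\begin{enumerate}
\item[(a)] $s_i<2^i-1$: \emph{bit $i$ stays $0$.} Here $i\ge1$ and $\ell_{i+1}\ge2r+4$, so $a_i$ keeps the low gate. The only clock node above the waiting gate is $c_i$, which has rank $2r+\frac72$ at both times. The right side of \eqref{eq:gate} is therefore $2(r+1)+\frac32$, as required.

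\item[(b)] $s_i=2^i-1$: \emph{bit $i$ becomes $1$.} Here $\ell_{i+1}=2r+2$, so $a_i$ moves to the waiting gate, of rank $2r+3$. The cap, if present, has rank $2r+2$. Thus no clock node is above the waiting gate, and the gate becomes transparent, as required.

\item[(c)] $2^i\le s_i<2^{i+1}-1$: \emph{bit $i$ stays $1$.} Both gates are transparent, and $a_i$ keeps the high one.

\item[(d)] $s_i=2^{i+1}-1$: \emph{bit $i$ becomes $0$.} Both gates are transparent, and $a_i$ keeps the high one, which now becomes low. The exit of the other gate gains rank. That gate has rank $\ell_{i+1}\le2r$ at time $t$, so it is attached to both nodes of $L_0$ and not to the cap. The right side of \eqref{eq:gate} is therefore the new value of $\ell_0$, namely $2(r+1)+1$, as required.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{thm:local}
For every $n\ge1$, strategy improvement with the locally optimizing policy takes at least $2^{n+1}-1$ steps on $G_n$ when started from $\sigma_0$.
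\end{theorem}

\begin{proof}
By Lemma~\ref{lem:run}, the node $u$ switches in the step from time $2^{n+1}-2$ to time $2^{n+1}-1$. So the algorithm has not stopped earlier.
\end{proof}

\subsection{Remarks}

Player~1 wins all of $G_n$, but this is not essential. Delete the edge from $e_{b_n}$ to $b_n$. For $t<2^n$ this gate is waiting and has the rank of a clock node, so the analysis is unchanged up to that time; the proof of Lemma~\ref{lem:certificate} itself supplies the paths to the sink. None of these strategies wins a node. At time $2^n$, case (b) leaves the gate without attachments, and player~0 wins it. Hence exponentially many steps can pass before the first won node is found.

\section{Improving the Lower Bound Construction}\label{sec:binary}

The number of edges of $G_n$ is already linear. Only gates and caps have more than two successors, and these are minor nodes of player~1. Replace the outgoing edges of each by a binary tree whose inner nodes are new minor nodes of player~1, raising all major priorities by an even constant to make room. In the proof of Lemma~\ref{lem:ranking}, let $\varphi$ at a new node be the minimum of $\varphi$ over the leaves below it. Nothing else changes, and we obtain the following.

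\begin{corollary}\label{cor:binary}
Theorem~\ref{thm:local} also holds for a sink game $G_n'$ with $O(n)$ nodes and outdegree at most two.
\end{corollary}

\section{Lower Bound for the Globally Optimizing Policy}\label{sec:global}

The global policy foresees the effect of the switches that it can make now, but not of those that become available one step later. We therefore split every switch into two steps. The first step commits to the switch without changing any coarse valuation of an original node, and the second carries it out.

\subsection{Modified Construction}

Let $G$ be any sink game. To form $\widehat G$, hand every node $v\in V_0$ to player~1 and replace its outgoing edges as in Table~\ref{tab:delay}. The old priorities, except that of the sink, are raised by an even constant. The new nodes receive distinct odd priorities in the resulting gap, and we declare them minor and the old nodes other than $x$ major.

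\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.2}
\begin{tabular}{l|c|c|l}
Node & Player & Priority & Successors\\\hline
$v$ & 1 & major & $\{v^y : y\in vE\}$\\
$v^y$ \ ($y\in vE$) & 0 & minor, odd & $\{y,v^*\}$\\
$v^*$ & 0 & minor, odd & $vE$
\end{tabular}
\medskip
\caption{The gadget that replaces a node $v$ of player~0.}\label{tab:delay}
\end{table}

If player~0 selects $y$ at $v^*$, then player~1 can get from $v$ to $y$ by moving to $v^y$. Hence $\widehat G$ is a sink game. We fix a weight function on $\widehat G$ and use its restriction for $G$. Below, $\cXi$ is compared with $\Xi$ on the old nodes only.

Let $\sigma$ be an admissible strategy of $G$. An admissible strategy $\pi$ of $\widehat G$ \emph{represents} $\sigma$ if
\[
\cXi_\pi=\Xi_\sigma\qquad\text{and}\qquad\pi(v^*)=\pi(v^{\sigma(v)})=\sigma(v)\quad\text{for all }v\in V_0.
\]
One example is the strategy $\widehat\sigma$ that makes these moves and sends every other $v^y$ to $v^*$, since under $\widehat\sigma$ all routes from $v$ lead to $\sigma(v)$. Also, for every admissible $\pi$,
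\begin{equation}\label{eq:lift}
\pi(v^{\sigma(v)})=\sigma(v)\ \text{ for all }v\in V_0\quad\Longrightarrow\quad\cXi_\pi\le\Xi_\sigma,
\end{equation}
because player~1 can then imitate every path of $G|_\sigma$.

\subsection{Lower Bound Proof}

\begin{lemma}\label{lem:simulate}
If $\pi$ represents $\sigma$, then $\glo(\glo(\pi))$ represents $\loc(\sigma)$.
\end{lemma}

\begin{proof}
Put $\pi_1=\glo(\pi)$, $\pi_2=\glo(\pi_1)$ and $\sigma'=\loc(\sigma)$. All three are admissible by Lemma~\ref{lem:basic}(2). Since $v^*$ is odd, it is always worse than the successor that it selects.

\emph{First step.} Under $\pi$, the node $v^*$ is worse than $\sigma(v)$. So in the arena of $\pi$, the node $v^{\sigma(v)}$ has only its edge to $\sigma(v)$, and \eqref{eq:lift} gives $\cXi_{\pi_1}\le\Xi_\sigma$. Valuations do not decrease, so $\cXi_{\pi_1}=\Xi_\sigma$. By Lemma~\ref{lem:basic}(1) and \eqref{eq:coarse}, both $\pi$ and $\pi_1$ order the old nodes exactly as $\sigma$ does.

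Fix $v\in V_0$ and let $z=\sigma'(v)$. Under both $\pi$ and $\pi_1$, the node $z$ is the unique best successor of $v^*$, and hence also of $v^z$. The edges $(v^*,z)$ and $(v^z,z)$ thus lie in the arena of $\pi$, and $\pi_1$ uses both by Lemma~\ref{lem:basic}(3).

\emph{Second step.} These are the only edges leaving $v^*$ and $v^z$ in the arena of $\pi_1$. So $\pi_2$ keeps them, and \eqref{eq:lift} gives $\cXi_{\pi_2}\le\Xi_{\sigma'}$. For $y\in vE\setminus\{z\}$ we have $\cXi_{\pi_1}(v^*)=\Xi_\sigma(z)>\Xi_\sigma(y)=\cXi_{\pi_1}(y)$, so the edge $(v^y,v^*)$ lies in the arena of $\pi_1$. Hence $\widehat{\sigma'}$ is a strategy of this arena. The global optimality of $\pi_2$ now gives $\cXi_{\pi_2}\ge\cXi_{\widehat{\sigma'}}=\Xi_{\sigma'}$.
\end{proof}

\begin{theorem}\label{thm:global}
For every $n\ge1$, the sink game $H_n=\widehat{G_n'}$ has $O(n)$ nodes and outdegree at most two. Strategy improvement with the globally optimizing policy takes at least $2^{n+1}-1$ steps on $H_n$ when started from $\widehat{\sigma_0}$.
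\end{theorem}

\begin{proof}
The gadget adds three nodes for each node of player~0 and preserves outdegree two. By Lemma~\ref{lem:simulate}, the strategy reached after $2t$ steps represents $\sigma_t$. The strategies $\sigma_t$ with $t<2^{n+1}$ are distinct by Corollary~\ref{cor:binary} and Lemma~\ref{lem:basic}(2), and no strategy represents two of them.
\end{proof}

\section{Mean Payoff, Discounted Payoff and Simple Stochastic Games}\label{sec:other}

A \emph{payoff game} has rewards $R:V\to\mathbb Z$ in place of priorities. Player~0 maximizes, and player~1 minimizes, either the long-run average reward (\emph{mean payoff}) or the sum $\sum_k\beta^kR(v_k)$ along the play, where $0<\beta<1$ (\emph{discounted payoff}). The standard reductions \cite{Pur95,ZP96} turn a parity game with $N$ nodes into a mean payoff game, and that into a discounted one, by setting
\[
R(v)=(-N)^{\Omega(v)},\qquad\beta=1-\frac1{4N^3R_{\max}},\qquad\text{where }R_{\max}=\max_v|R(v)|.
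\]
Puri's algorithm solves both games by strategy improvement on the discounted one. In place of $\Xi_\sigma$ it uses the discounted payoff $\psi_\sigma$ of $\sigma$ against a best response. We need two classical facts \cite{Sha53,Pur95}. First, $\psi_\sigma$ is the unique solution of
\begin{equation}\label{eq:disc}
\psi(v)=R(v)+\beta\min\{\psi(v') : (v,v')\in E|_\sigma\}.
\end{equation}
Second, a strategy without improving edges maximizes $\psi_\sigma$ at every node.

\begin{lemma}\label{lem:order}
If $\sigma$ is admissible in a sink game with $N\ge4$ nodes, then $\psi_\sigma$ and $\Xi_\sigma$ order the nodes in the same way.
\end{lemma}

\begin{proof}
Let $w=R-R(x)$. For a node $v$ of priority $p\ge2$ we have $|w(v)|\ge N^p-N\ge\frac34N^p$. The nodes of smaller priority contribute at most $2\sum_{q<p}N^q\le\frac23N^p$ in absolute value. So $w$ is a weight function. Replacing $R$ by $w$ shifts all discounted payoffs by the same constant, so we may use $w$ as the reward.

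Let $\psi(v)$ be the discounted weight of the lightest path from $v$ to $x$ in $G|_\sigma$. This path has at most $N$ nodes, $1-\beta^k\le N(1-\beta)$ for $k\le N$, and $|w|\le2R_{\max}$. Hence
\[
|\psi(v)-\Xi_\sigma(v)|\le2N^2(1-\beta)R_{\max}<\tfrac12 .
\]
The values of $\Xi_\sigma$ are distinct integers, so $\psi$ orders the nodes as $\Xi_\sigma$ does. By \eqref{eq:bellman}, the lightest path from $v$ continues with the lightest path from the successor of least valuation, which is also the successor of least $\psi$. Thus $\psi$ solves \eqref{eq:disc}, and $\psi=\psi_\sigma$.
\end{proof}

\begin{theorem}\label{thm:transfer}
Started from an admissible strategy of a sink game with at least four nodes, each of the two policies produces the same run in the parity game and in the induced discounted game.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:order}, an admissible $\sigma$ has the same arena and the same best successors in both games. This settles the local policy. The strategy $\sigma^*=\glo(\sigma)$ of the parity game is admissible and has no improving edge in this arena, by Lemma~\ref{lem:basic}. By Lemma~\ref{lem:order}, it has none in the discounted game either, so it is optimal in the discounted arena. Since $\psi_{\sigma^*}$ is injective, \eqref{eq:disc} shows that no other strategy has the same payoffs.
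\end{proof}

A \emph{simple stochastic game} has, besides the nodes of the two players, random nodes and two terminals $0$ and $1$. Player~0 maximizes the probability of reaching $1$, and strategy improvement uses this probability, against a best response, as the valuation. Following \cite{ZP96}, rescale the rewards of a discounted game by an increasing affine map to $\widetilde R:V\to[0,1]$. Replace each edge $(v,y)$ by a random node that moves to $y$ with probability $\beta$, to $1$ with probability $(1-\beta)\widetilde R(v)$, and to $0$ otherwise.

For any two strategies, the probability of reaching $1$ from an original node is $(1-\beta)\sum_k\beta^k\widetilde R(v_k)$. This is an increasing affine function of the discounted payoff. The value of the random node on $(v,y)$ is $(1-\beta)\widetilde R(v)$ plus $\beta$ times the value of $y$. So the choices at every node, and the strategies, compare as they do in the discounted game, and both policies produce the same runs. With Corollary~\ref{cor:binary} and Theorems~\ref{thm:global} and~\ref{thm:transfer}, this gives the full result.

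\begin{corollary}
For each of the two policies and every $n\ge1$, there are parity, mean payoff, discounted payoff and simple stochastic games on which strategy improvement, from a suitable initial strategy, takes at least $2^n$ steps. These games have $O(n)$ nodes and edges, at most two choices at each node of either player, and numbers of $O(n\log n)$ bits.
\end{corollary}

\section{Conclusion}

We have reproved Friedmann's lower bounds from one counter and one reduction. The counter is a ladder whose switches are held back by gates until its own lowest level reaches a prescribed value. We have not optimized the number of nodes per bit, which is larger than in \cite{Fri11}, although the number of edges is linear from the start. The reduction applies to every sink game, so any lower bound for the locally optimizing policy on sink games carries over to the globally optimizing policy, with only a constant-factor increase in size.

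\end{document}
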